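# Covering discrete line segment hypergraphs: the conjectures of Oliveros, O'Neill and Zerbib

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edges of an $r$-segment hypergraph are sets of $r$ consecutive lattice points on distinct lines of the plane. Oliveros, O'Neill and Zerbib conjectured that $\tau\le (r-1)\nu$ for these hypergraphs, and proved this when $\nu=1$. They also conjectured that $\tau\le\lceil r/2\rceil$ when $\nu=1$ and $r\ge5$. We prove the second conjecture in full. We prove the first for all sufficiently large $r$ and every $\nu$, in the stronger form $\tau\le(r-k)\nu$ for any fixed $k$. We also determine the maximum size of a non-trivial intersecting $r$-segment hypergraph, and improve both known fractional bounds by an asymptotic factor of two.

## 1. Introduction

All hypergraphs are finite and have at least one edge. An *$r$-segment hypergraph* is a hypergraph on a subset of $\mathbb Z^2$ in which each edge consists of $r$ consecutive lattice points of a line, and no line contains two edges. In particular, two edges share at most one vertex.

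We write $\tau$ for the covering number, $\nu$ for the matching number, and $\tau^*=\nu^*$ for their common fractional relaxation. A hypergraph is *intersecting* if $\nu=1$, and is a *star* if $\tau=1$. Trivially $\tau\le r\nu$.

### Previous results

Oliveros, O'Neill and Zerbib [8] introduced these hypergraphs and made two conjectures. The first is an analogue of Ryser's conjecture.

**Conjecture 1.** If $r\ge3$, every $r$-segment hypergraph satisfies $\tau\le(r-1)\nu$.

**Conjecture 2.** If $r\ge5$, every intersecting $r$-segment hypergraph satisfies $\tau\le\lceil r/2\rceil$.

They proved Conjecture 1 for $\nu=1$, together with the fractional versions $\tau^*\le(r-1)\nu$ and $\tau\le(r-1)\tau^*$. They proved Conjecture 2 for $r=5$ and showed that it would be sharp. They also asked for the maximum number of edges in an intersecting $r$-segment hypergraph that contains a triangle, that is, one that is not a star. For $r=5$ they showed that the answer is $6$.

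The only later work on these problems that I know of is by Vázquez-Ávila [11]. Let $\nu_2$ be the largest number of edges of which no three are concurrent. For intersecting hypergraphs with $\nu_2=r$, he states the bounds $|E|\le(3r+1)/2$ and $\tau\le\frac23(r+1)$, and Conjecture 2 under an additional degree hypothesis.

### New results

**Theorem A.** Let $r\ge5$ and let $H$ be an intersecting $r$-segment hypergraph.

1. If $H$ is not a star, it has at most $r+1$ edges.
2. $\tau(H)\le\lceil r/2\rceil$.

Both bounds are attained for every $r\ge5$.

This proves Conjecture 2 and answers the question above.

**Theorem B.** For every positive integer $k$ there is $r_0(k)$ such that every $r$-segment hypergraph $H$ with $r\ge r_0(k)$ satisfies
$$\tau(H)\le(r-k)\,\nu(H).$$

Thus Conjecture 1 holds for all but finitely many $r$, with no restriction on $\nu$.

**Theorem C.** For $r\ge5$, every $r$-segment hypergraph satisfies:

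1. $\tau\le r\nu-\lfloor r/2\rfloor$, so Conjecture 1 holds whenever $\nu\le\lfloor r/2\rfloor$;
2. $\tau^*\le\frac{r+1}{2}\,\nu$;
3. $\tau\le\big(\frac r2+O(\sqrt{r\log r})\big)\tau^*$.

The coefficient in part 2 cannot be lowered below $r/2$.

I do not settle Conjecture 1 for $3\le r<r_0(1)$ and arbitrary $\nu$. The value of $r_0$ given by the proof is very large.

### Methods

Theorem A is proved by reduction modulo a prime. Agol [1] bounded systems of curves on the torus by counting directions modulo a prime large enough to keep them distinct. To get an exact bound we instead use a prime $q\le r$, and show that, outside a few exceptional configurations, at most $r-q$ pairs of directions coincide.

For Theorem B we start with the vertex set of a maximum matching and discard the vertices lying on a few random parabolas modulo a prime. An augmentation argument shows that the edges left uncovered are cheap to cover. This argument uses the Szemerédi–Trotter theorem and a random process of Martinsson [7].

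Logarithms are natural.

## 2. Intersecting hypergraphs

Every edge has the form $e=\{x+iv_e:0\le i<r\}$. Its *step* $v_e$ is a primitive vector, determined up to sign. The *distance* between its vertices $x+iv_e$ and $x+i'v_e$ is $|i-i'|$. Since $v_e$ is primitive, two vertices of $e$ are congruent modulo an integer $q$ if and only if $q$ divides their distance.

In this section $H$ is intersecting, is not a star, and has $n$ edges. No two edges are parallel. Every vertex has degree at most $r$, because the edges through it meet an edge missing it in distinct points. We write $a\cap b$ for the common vertex of two edges.

The steps generate a lattice of rank two. Each step is primitive in this lattice, and all edges lie in one coset of it. After an affine change of coordinates, which preserves distances along edges, we may therefore assume that **the steps generate $\mathbb Z^2$**.

### 2.1. Direction classes

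Let $q\ge r/2$ be a prime. Two edges belong to the same *class* if their steps span the same line in $\mathbb F_q^2$. There are at most $q+1$ classes. By our normalization there are at least two.

**Lemma 1.** Let $\mathcal C$ be a class and let $c$ be an edge outside it. The points where $c$ meets the edges of $\mathcal C$ are congruent modulo $q$. Hence there are at most two such points, and if there are two, their distance is $q$. If $q\ge r$, every class is a singleton.

*Proof.* The edges of $\mathcal C$ intersect pairwise and have the same direction modulo $q$, so they all reduce into one line of $\mathbb F_q^2$. The edge $c$ reduces into a line of another direction. These two lines meet in one point. Since distances are less than $2q$, the first two assertions follow.

Suppose that $q\ge r$ and $|\mathcal C|\ge2$. Then each outside edge meets $\mathcal C$ in a single point, which must be the unique point common to all edges of $\mathcal C$. So $H$ is a star, a contradiction. ∎

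Call a class of size two a *twin*, and call the common vertex of its edges its *centre*.

**Lemma 2.** Let $q\in[r/2,r]$ be an odd prime, and suppose that every class has size at most two. Then there are at most $r-q$ twins. Consequently $n\le(q+1)+(r-q)=r+1$.

*Proof.* We may assume that there is a twin. Suppose first that all twins have the same centre, and take an edge $c$ missing it. By Lemma 1, each twin cuts $c$ in two vertices at distance $q$. Different twins give different vertices. As $c$ has exactly $r-q$ pairs of vertices at distance $q$, we are done.

Now suppose that the centres are not all equal.

**Claim.** If twins $\{a,a'\}$ and $\{b,b'\}$ have distinct centres $O$ and $O'$, then we can choose the labels and the signs of the steps so that
$$v_{a'}=v_a+qu,\qquad v_b=v_a+tu,\qquad v_{b'}=v_a+(t+q)u,\tag{1}$$
where $u\in\mathbb Z^2$ is linearly independent of $v_a$, and $t$ is an integer with $|t|\le r-1-q$. Moreover, $O'-O$ is parallel to $v_a+v_{a'}+v_b+v_{b'}$.

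*Proof of the claim.* First, no three of the four edges are concurrent. Otherwise, by symmetry, $O\in b$, and so $O\notin b'$. By Lemma 1, all three sides of the triangle formed by $a,a',b'$ then have length $q$. Hence $v_{b'}=\pm v_a\pm v_{a'}$, which puts $b'$ in the class of $a$, a contradiction.

Put $X=a\cap b$. By Lemma 1 we can now choose the signs of the four steps so that
$$a\cap b'=X+qv_a,\qquad a'\cap b=X+qv_b,$$
$$a'\cap b'=X+qv_a+qv_{b'}=X+qv_b+qv_{a'}.$$
Thus $v_{a'}-v_a=v_{b'}-v_b$. Modulo $q$ this vector lies in the span of $v_a$ and in the span of $v_b$, so it equals $qu$ for some $u\in\mathbb Z^2$. Since $a$ and $a'$ are not parallel, $u$ and $v_a$ are independent.

Write $X=O+sv_a$ and $a'\cap b=O+tv_{a'}$ with $s,t\in\mathbb Z$. Then
$$qv_b=(t-s)v_a+tqu.$$
As $v_a$ is primitive, $\lambda=(t-s)/q$ is an integer, and $v_b=\lambda v_a+tu$. Symmetrically, writing $a\cap b'=O'+t'v_{b'}$, we get $v_a=\lambda'v_b+t'u$ with $\lambda'\in\mathbb Z$. Therefore $\lambda\lambda'=1$ and $\lambda=\pm1$.

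Interchanging the labels $a$ and $a'$ moves $X$ to $a'\cap b$. It replaces $v_a,v_b,u$ by $v_{a'},-v_b,-u$, so it changes the sign of $\lambda$. We may thus assume $\lambda=1$. This gives (1), as well as $s=t-q$ and $t'=-t$.

The edge $a$ contains $O$ and $O+(t-q)v_a$. The edge $a'$ contains $O$ and $a'\cap b'=O+(t+q)v_{a'}$. Hence $|t|+q\le r-1$. Finally,
$$O+tv_a=a\cap b'=O'-tv_{b'},$$
so $O'-O=t(v_a+v_{b'})=\frac t2(v_a+v_{a'}+v_b+v_{b'})$. This proves the claim.

Since $q$ is odd, the condition $v_a\equiv v_{a'}\pmod q$ fixes the relative sign of these two steps. So each of the two twins in the claim determines $u$ up to sign. The graph joining twins with distinct centres is connected, so one vector $u$ serves for all twins, up to sign.

Let $\varphi$ be a linear form with kernel $\mathbb Ru$. By (1), we can choose the signs so that $\varphi$ takes the same nonzero value on the steps of all edges in twins. For any two twins with distinct centres, these signs agree with those of the claim up to a common sign. The steps of the $i$-th twin are then
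$$v_0+x_iu\quad\text{and}\quad v_0+(x_i+q)u,$$
for a fixed vector $v_0$ independent of $u$ and integers $x_i$. The $x_i$ are distinct because no two edges are parallel.

Let $O_i$ be the centre of the $i$-th twin. By the claim, whenever $O_i\ne O_j$,
$$|x_i-x_j|\le r-1-q,\qquad O_j-O_i\ \parallel\ 2v_0+(x_i+x_j+q)u.$$
Suppose that $O_i=O_j$ with $i\ne j$, and choose $l$ with $O_l\ne O_i$. Then $2v_0+(x_i+x_l+q)u$ and $2v_0+(x_j+x_l+q)u$ are parallel. This forces $x_i=x_j$, a contradiction.

So all centres are distinct. The $x_i$ are therefore distinct integers with pairwise differences at most $r-1-q$, and there are at most $r-q$ of them. ∎

**Lemma 3.** Suppose that $r\ge6$ and $n\ge r+2$. Let $q\in[r/2,r]$ be an odd prime. Then one of the following holds:

- (i) $H$ has a cover consisting of two vertices at distance $q$ on some edge;
- (ii) $n\le9$, $\tau(H)\ge3$ and $q\ne r-1$.

*Proof.* By Lemma 2, some class $\mathcal C$ has at least three edges.

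Suppose that three edges of $\mathcal C$ pass through a point $P$. By Lemma 1 every outside edge contains $P$. Since $H$ is not a star, some edge of $\mathcal C$ misses $P$. Fix an outside edge $c$. It meets $\mathcal C$ in $P$ and in exactly one other point $Q$, at distance $q$ from $P$. Every edge of $\mathcal C$ contains $P$ or $Q$, so (i) holds.

Now suppose that no three edges of $\mathcal C$ are concurrent. Lemma 1 gives $|\mathcal C|\le4$. If $|\mathcal C|=4$, each outside edge splits $\mathcal C$ into two concurrent pairs and is determined by that splitting. This gives $n\le4+3$, whereas $n\ge8$.

So $\mathcal C$ forms a triangle. Each outside edge passes through one corner and meets the opposite edge of $\mathcal C$ at distance $q$ from that corner. The opposite edge has at most two vertices congruent to the corner, so each corner lies on at most two outside edges. Hence $n\le9$.

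There are at least five outside edges, so all three corners have degree at least three. A vertex of degree at least three belongs to every cover of size two. Hence $\tau(H)\ge3$.

It remains to exclude $q=r-1$. Name the corners $A,B,C$ so that $A$ and $B$ each lie on two outside edges. If $q=r-1$, the outside edges through $B$ meet the edge containing $A$ and $C$ in its two endpoints. Neither endpoint is $C$, since the line $BC$ already contains an edge. So one endpoint, say $Q$, is strictly separated from $A$ by the line $BC$.

The outside edge through $B$ and $Q$ has $B$ and $Q$ as its endpoints. Likewise, an outside edge through $A$ has endpoints $A$ and $P$, for some $P\ne B$ on the line $BC$. The segments $BQ$ and $AP$ lie on opposite sides of that line and touch it at different points. They are therefore disjoint, a contradiction. ∎

### 2.2. Proof of Theorem A

**Part 1.** If $r$ is prime, Lemma 1 with $q=r$ gives $n\le r+1$. So let $r$ be composite, and suppose that $n\ge r+2$.

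The interval $[r/2,r]$ contains two distinct odd primes. For $r=6$ take $3$ and $5$. For $r=8,9,10$ take $5$ and $7$. For $r\ge11$, Ramanujan [9] proved that $(r/2,r]$ contains at least two primes.

Alternative (i) of Lemma 3 holds for both primes. For $r\ge8$ this is because $n\ge10$. For $r=6$ it holds for $q=5=r-1$; then $\tau(H)=2$, so it also holds for $q=3$.

However, $H$ has at most one cover of size two. Indeed, one vertex $P$ of such a cover has degree at least $n/2\ge4$, so $P$ belongs to every such cover. At least $n-r\ge2$ edges miss $P$, and their intersection determines the other vertex. The distance between the two vertices would thus equal two different primes, a contradiction.

**Part 2.** Stars have $\tau=1$, so we keep the assumption that $H$ is not a star. Covering the edges two at a time gives $\tau\le\lceil n/2\rceil$. By part 1 we may therefore assume $n=r+1$. If three edges are concurrent, then
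$$\tau\le1+\lceil(r-2)/2\rceil=\lceil r/2\rceil.$$

Suppose, for a contradiction, that no three edges are concurrent. Fix an odd prime $q\in[r/2,r]$. By Lemma 1 every class has size at most two. Since $n=r+1$, Lemma 2 shows that there are exactly $q+1$ classes and exactly $r-q$ twins. The classes reduce into $q+1$ lines of $\mathbb F_q^2$, one in each direction.

We claim that no three of these lines are concurrent. Suppose that the lines of $\mathcal C_1,\mathcal C_2,\mathcal C_3$ are. If all three classes are twins, an edge of $\mathcal C_1$ meets $\mathcal C_2\cup\mathcal C_3$ in four distinct congruent vertices, which is impossible.

Otherwise, say $\mathcal C_1=\{c\}$. Then $c$ meets an edge of $\mathcal C_2$ and an edge of $\mathcal C_3$ in two vertices at distance $q$. But the $r-q$ twins cut $c$ in $r-q$ different pairs of vertices at distance $q$, and these are all such pairs. Each vertex of $c$ lies on at most one other edge, so $\mathcal C_2=\mathcal C_3$. This contradiction proves the claim.

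We finish with the classical parity argument against hyperovals in planes of odd order [3]. Each of our lines meets the other $q$ in distinct points, so every point of their union lies on exactly two of them. Take a line parallel to, but different from, one of our lines. It meets exactly $q$ of them, once each, and these incidences come in pairs. This is impossible because $q$ is odd.

**Sharpness.** The $r$ edges $\{(il,l):0\le l<r\}$, for $0\le i<r$, together with the edge $\{(i,1):0\le i<r\}$, attain the bound in part 1.

Sharpness of part 2 was shown in [8]. A convenient example is
$$e_i=\{(i+l,\ il):0\le l<r\},\qquad 0\le i<r.\tag{2}$$
The edges $e_i$ and $e_j$ meet at $(i+j,ij)$. A point $(x,y)\in e_i$ satisfies $i^2-xi+y=0$, so no three edges are concurrent. Thus $\tau=\lceil r/2\rceil$. Giving every edge weight $1/2$ also shows that $\tau^*\ge r/2$. ∎

## 3. Two tools

The Szemerédi–Trotter theorem [10] states that, for $N$ lines in $\mathbb R^2$ and $d\ge2$, the number of points lying on at least $d$ of the lines is $O(N^2/d^3+N/d)$.

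**Lemma 4.** There is an absolute constant $C_0$ with the following property. Let $\mathcal A$ be a set of $N$ edges of an $r$-segment hypergraph. Then at most $C_0N^{3/2}r^{1/2}$ ordered pairs of distinct edges of $\mathcal A$ meet in a vertex whose degree in $\mathcal A$ is at most $r$.

*Proof.* This is trivial if $N\le r$. Otherwise put $d_0=2\sqrt{N/r}$. Vertices of degree less than $d_0$ contribute at most $Nrd_0$ pairs. For $d=2^id_0\le r$, vertices with degree in $[d,2d)$ contribute $O(N^2/d+Nd)$ pairs. The total is $O(Nrd_0+N^2/d_0+Nr)=O(N^{3/2}r^{1/2})$. ∎

The next lemma bounds the independence number $\alpha$. Its proof uses the weight process of Martinsson [7], with an additional estimate for pairs of vertices.

**Lemma 5.** Let $G$ be a graph on $N$ vertices whose edges are coloured red or blue. Suppose it has $R$ red edges, $B$ blue edges, and $T$ triangles containing at least two red edges. Then for $0<w<1$,
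$$\alpha(G)\ge\frac w2(N-T)-\frac{w^2R}{2\log(1/w)}-w^2B.$$

*Proof.* By deleting one vertex from each of the $T$ triangles, we may assume $T=0$. Then the two ends of an edge have no common red neighbour.

Order the vertices, give each one weight $w$, and process them in order. Let $x_u$ be the weight of $u$ when its turn comes. Select $u$ with probability $1-e^{-x_u}$. If $u$ is selected, set the weights of its later red neighbours to zero. Otherwise multiply those weights by $e^{x_u}$. The weight of each vertex is a martingale, so $\mathbb Ex_v=w$. The selected set contains no red edge.

Let $uv$ be an edge with $u$ before $v$, and let $y$ be the weight of $v$ just before the turn of $u$. No earlier step changes the weights of both $u$ and $v$. Their product is therefore a martingale up to that time, and $\mathbb E[x_uy]=w^2$. Conditioning on the history before the turn of $u$ gives
$$\mathbb E[x_ux_v]=w^2.\tag{3}$$
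If $uv$ is blue, the turn of $u$ does not change the weight of $v$. Hence
$$\mathbb P(u,v\text{ both selected})\le\mathbb E[\mathbf 1_{u\text{ selected}}\,x_v]=\mathbb E[\mathbf 1_{u\text{ selected}}\,y]\le\mathbb E[x_uy]=w^2.\tag{4}$$

If $x_v\ne0$, then $\log(x_v/w)$ is the sum of $x_u$ over the earlier red neighbours $u$ of $v$. In particular $x_v\in\{0\}\cup[w,\infty)$. With the convention $0\log0=0$, equation (3) gives
$$\sum_v\mathbb E[x_v\log(x_v/w)]=w^2R.$$
For $x\in\{0\}\cup[w,\infty)$ we have
$$1-e^{-x}\ge\frac x2-\frac{x\log(x/w)}{2\log(1/w)}.$$
Indeed, $1-e^{-x}\ge x/2$ for $x\le1$, and the right side is negative for $x>1$.

So the expected number of selected vertices is at least $wN/2-w^2R/(2\log(1/w))$. Delete one end of each blue edge inside the selected set. The result is independent, and by (4) the expected loss is at most $w^2B$. ∎

## 4. Arbitrary matching number

Let $H$ be an $r$-segment hypergraph with a maximum matching $M$. Let $S$ be the union of the edges of $M$, so that $|M|=\nu$ and $|S|=r\nu$.

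For an edge $g\notin M$, let $M(g)$ be the set of edges of $M$ that meet $g$. The *type* of $g$ is $|M(g)|=|g\cap S|\ge1$. Since $M$ is maximum, we have:

> $(\ast)$ For every $M'\subseteq M$, there are at most $|M'|$ pairwise disjoint edges $g\notin M$ with $M(g)\subseteq M'$.

For $e\in M$, let $\mathcal P_e$ be the set of edges $g\notin M$ with $M(g)=\{e\}$. By $(\ast)$, the family $\mathcal P_e\cup\{e\}$ is intersecting. For $r\ge5$, Theorem A therefore gives
$$\mathcal P_e\cup\{e\}\text{ is a star,}\quad\text{or}\quad|\mathcal P_e|\le r.\tag{5}$$

### 4.1. Edges of a fixed type

Fix an integer $j\ge2$ and a real number $0<\varepsilon<1$. In this subsection all constants, implied constants and lower bounds on $r$ depend only on $j$ and $\varepsilon$. In particular, they do not depend on $H$ or $\nu$.

**Lemma 6.** There is a constant $C_1$ such that, for every $J\subseteq M$ of size $j$, at most $C_1r$ edges $g\notin M$ satisfy $M(g)=J$.

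*Proof.* Suppose there are $N\ge1$ such edges. Any vertex misses some edge of $J$, so it lies on at most $r$ of them. By $(\ast)$, their intersection graph has independence number at most $j$. By Turán's theorem its average degree is at least $N/j-1$. Lemma 4 gives $N/j-1\le C_0\sqrt{Nr}$, so $N\le j^2(C_0+1)^2r$. ∎

The main step shows that a large family of edges of type $j$ must have a vertex of high degree.

**Lemma 7.** There is a constant $c>0$ such that the following holds for all large $r$. Let $F$ be a family of $m=W\nu r^j$ edges of type $j$, where $W\ge\varepsilon$. Then at least one of the following holds:

- (a) some vertex of $S$ lies on more than $m/(\nu\sqrt r)$ edges of $F$;
- (b) some vertex lies on more than $cW^{1/j}(\log r)\,m/\nu$ edges of $F$.

*Proof.* Let $C\ge1$ be a large constant, to be chosen below, and put $c=1/(60C)$. Define
$$\theta=CW^{-1/j},\qquad\rho=\frac\theta r,\qquad w=r^{-1/3},\qquad\sigma=\frac{8}{wrW\theta^{j-1}},\qquad\gamma=\sigma\rho^j.$$
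Since $W\ge\varepsilon$, we have
$$\theta\le C/\varepsilon,\qquad W\theta^{j-1}\ge C\varepsilon,\qquad\text{and, if }j\ge3,\quad W\theta^{j-2}\ge C\varepsilon.\tag{6}$$
In particular $\rho,\sigma\le1$ for large $r$. The definitions also give
$$w\gamma=8\rho\nu/m.\tag{7}$$

Suppose that (a) and (b) both fail. The maximum degree $\Delta$ of $F$ then satisfies $\Delta\le m\log r/(60\theta\nu)$. By (7),
$$r\Delta w\gamma\le\tfrac2{15}\log r.\tag{8}$$

Choose $M'\subseteq M$ by including each edge independently with probability $\rho$. Mark each edge of $F$ with probability $\sigma$, independently of all other choices. Call $g\in F$ *retained* if it is marked and $M(g)\subseteq M'$. Each $g$ is retained with probability $\gamma$.

Let $G$ be the intersection graph of the retained edges. Colour an edge $gh$ of $G$ red if $M(g)\cap M(h)=\emptyset$, and blue otherwise. Let $N,R,B,T$ be as in Lemma 5, and put
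$$\mu=w\,\mathbb EN=w\gamma m=8\rho\nu.$$
We estimate the three error terms in that lemma.

*Red edges.* Each $g\in F$ meets at most $r\Delta$ others. Edges with disjoint sets $M(\cdot)$ are retained independently. So (8) gives
$$w^2\,\mathbb ER\le\tfrac12w^2mr\Delta\gamma^2\le\frac{\mu\log r}{15}.\tag{9}$$

*Blue edges.* For $1\le i\le j$, let $a_i$ be the average, over $g\in F$, of the number of edges $h\in F\setminus\{g\}$ that meet $g$ and satisfy $|M(g)\cap M(h)|=i$. Such a pair is retained with probability $\gamma\sigma\rho^{j-i}$. Therefore
$$w^2\,\mathbb EB\le\mu\sum_{i=1}^ja_i\,w\sigma\rho^{j-i}.$$

By Lemma 6 and (6), the term $i=j$ of the sum is at most
$$C_1rw\sigma\le\frac{8C_1}{C\varepsilon}.$$

The terms with $2\le i\le j-1$ occur only when $j\ge3$. An edge meeting two given edges of $M$ is determined by the two intersection points, so $\sum_{i\ge2}a_i\le j^2r^2$. These terms therefore total at most
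$$j^2r^2w\sigma\rho=\frac{8j^2}{W\theta^{j-2}}\le\frac{8j^2}{C\varepsilon}.$$

For $i=1$ the coefficient is $w\sigma\rho^{j-1}=8\nu/m=8/(Wr^j)$. We split this term according to where the two edges meet.

- *They meet in $S$.* Since (a) fails, each $g$ has at most $jm/(\nu\sqrt r)$ such partners. The contribution is at most $8j/\sqrt r$.
- *They meet outside $S$, and $j\ge3$.* A partner of $g$ is determined by a vertex of $g\setminus S$ and a vertex on an edge of $M(g)$. So there are at most $jr^2$ partners, and the contribution is at most $8j/(\varepsilon r)$.
- *They meet outside $S$, and $j=2$.* For $e\in M$, let $F_e$ be the set of edges of $F$ meeting $e$. Then $\sum_e|F_e|=2m$, and $|F_e|\le Wr^{5/2}$ because (a) fails. A vertex outside $e$ lies on at most $r$ edges of $F_e$. By Lemma 4, the number of ordered pairs in question is at most
$$\sum_{e\in M}C_0|F_e|^{3/2}r^{1/2}\le2C_0mW^{1/2}r^{7/4}.$$
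The contribution is at most $16C_0\varepsilon^{-1/2}r^{-1/4}$.

Choosing first $C$ and then $r$ large, we obtain
$$w^2\,\mathbb EB\le\mu/10.\tag{10}$$

*Triangles.* A triangle counted by $T$ consists of an intersecting pair $g,h$ and an edge $f$ meeting both, with $M(f)$ disjoint from $M(g)\cup M(h)$. Given $g$ and $h$, there are at most $\Delta+r^2$ choices for $f$: either it contains $g\cap h$, or it is determined by one vertex of $g$ and one of $h$. Each choice is retained with probability $\gamma$, independently of the retention of $g$ and $h$. Thus
$$\mathbb ET\le(\Delta+r^2)\gamma\,\mathbb E(R+B).$$
By (6), (7) and (8),
$$(\Delta+r^2)w\gamma\le\frac{2\log r}{15r}+\frac{8\theta}{Wr^{j-1}}=O\Big(\frac{\log r}{r}\Big).$$
By (9) and (10), $\mathbb E(R+B)=O(\mu w^{-2}\log r)$. Hence, for large $r$,
$$w\,\mathbb ET=O(\mu r^{-1/3}\log^2r)\le\mu/10.\tag{11}$$

Now take expectations in Lemma 5, using $\log(1/w)=\frac13\log r$ and (9)–(11). This gives
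$$\mathbb E\,\alpha(G)\ge\mu\Big(\frac12-\frac1{20}-\frac1{10}-\frac1{10}\Big)=2\rho\nu.$$
But $(\ast)$ says that $\alpha(G)\le|M'|$ in every outcome, and $\mathbb E|M'|=\rho\nu$. This is a contradiction. ∎

**Proposition 8.** For large $r$ there is a set $Z$ of vertices with
$$|Z\setminus S|=O(\nu/\log r),\qquad|Z\cap S|=O(\nu\sqrt r\log r),$$
such that fewer than $\varepsilon\nu r^j$ edges of type $j$ miss $Z$.

*Proof.* We first reduce the number of edges below $m_*=\nu r^{3j}$. Let $F$ be an inclusion-maximal family of edges of type $j$ subject to three conditions:

- $|F|\le m_*$;
- every vertex of $S$ has degree at most $\lfloor r^{3j-1/2}\rfloor$ in $F$;
- every other vertex has degree at most $r^{3j+2}$ in $F$.

If $|F|=m_*$, then $W=r^{2j}$ and both alternatives of Lemma 7 fail for large $r$. So $|F|<m_*$. By maximality, every edge of type $j$ outside $F$ contains a vertex that attains its degree bound.

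Put all such vertices into $Z$. Counting incidences shows that at most $rm_*/r^{3j+2}=\nu/r$ of them lie outside $S$, and at most $jm_*/\lfloor r^{3j-1/2}\rfloor\le2j\nu\sqrt r$ lie in $S$. Fewer than $m_*$ edges of type $j$ now miss $Z$.

As long as at least $\varepsilon\nu r^j$ edges of type $j$ miss $Z$, apply Lemma 7 to the family of these edges, and add the resulting vertex to $Z$.

For $i\ge0$ put $m_i=2^i\varepsilon\nu r^j$. Consider the steps that begin with the number of remaining edges in $[m_i,2m_i)$. Together they remove fewer than $2m_i$ edges. Hence at most $2\nu\sqrt r$ of these steps use alternative (a), and at most
$$\frac{2\nu}{c\,(2^i\varepsilon)^{1/j}\log r}$$
use alternative (b).

Only $O(\log r)$ values of $i$ occur, so alternative (a) adds $O(\nu\sqrt r\log r)$ vertices, all in $S$. Summing a geometric series shows that alternative (b) adds $O(\nu/\log r)$ vertices. ∎

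### 4.2. Proof of Theorem B

Put $K=4(k+3)$, and choose $\varepsilon>0$ with $\varepsilon\sum_{j=2}^{2K}K^j\le1$. Below, $o(\cdot)$ refers to $r\to\infty$ with $k$ fixed, uniformly in $H$. We assume $r>2K$.

Let $Z$ be the union of the sets given by Proposition 8 for $j=2,\dots,2K$. Then $|Z\setminus S|=o(\nu)$ and $|Z\cap S|=o(r\nu)$.

By Bertrand's postulate there is a prime $p$ with $r\le p\le2r$. Choose $K$ parabolas
$$y=x^2+\beta x+\delta$$
in $\mathbb F_p^2$, with all coefficients independent and uniform. Let $D$ be the set of vertices of $S$ whose reductions lie on at least one of these parabolas.

The vertices of an edge reduce to distinct collinear points. One random parabola contains at most two of them. It contains a given one with probability $1/p$, and a given two with probability at most $1/p^2$.

Let $U\subseteq S$ be contained in an edge. A union bound over the assignments of its vertices to the $K$ parabolas gives
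$$\mathbb P(U\subseteq D)\le(K/p)^{|U|},\qquad\text{and}\qquad U\not\subseteq D\ \text{ if }|U|>2K.\tag{12}$$

We build a cover starting from $(S\setminus D)\cup Z$. Each vertex of $S$ lies in $D$ with probability $1-(1-1/p)^K$, which is between $K/p-K^2/p^2$ and $K/p$. Hence
$$\mathbb E\,|(S\setminus D)\cup Z|=r\nu-\mathbb E|D|+\mathbb E|Z\cap D|+|Z\setminus S|\le\Big(r-\frac{Kr}{p}+o(1)\Big)\nu.$$
By (12), this set covers the edges of $M$ and all edges of type greater than $2K$. We extend it to cover the remaining types.

*Types $2,\dots,2K$.* An uncovered edge $g$ misses $Z$ and has $g\cap S\subseteq D$. By (12), the expected number of such edges is at most
$$\sum_{j=2}^{2K}\varepsilon\nu r^j(K/p)^j\le\nu.$$
Add one vertex from each of them.

*Type $1$.* Let $e\in M$. If $\mathcal P_e\cup\{e\}$ is a star, one vertex covers it. Otherwise $|\mathcal P_e|\le r$ by (5), so the number $X_e$ of uncovered edges of $\mathcal P_e$ has expectation at most $Kr/p$. These edges intersect pairwise, so $\lceil X_e/2\rceil$ vertices cover them. In both cases the expected number of added vertices is at most $1+Kr/(2p)$.

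We have obtained a cover of $H$. Since $p\le2r$, for large $r$ its expected size is at most
$$\Big(r-\frac{Kr}{2p}+2+o(1)\Big)\nu\le\Big(r-\frac K4+3\Big)\nu=(r-k)\nu.$$
This proves Theorem B. ∎

## 5. Proof of Theorem C

We keep the notation $M$, $S$ and $\mathcal P_e$ of Section 4.

**Part 1.** Fix $e\in M$. The set $S\setminus e$ covers every edge outside the intersecting family $\mathcal P_e\cup\{e\}$. By Theorem A,
$$\tau\le r(\nu-1)+\lceil r/2\rceil=r\nu-\lfloor r/2\rfloor.$$

**Part 2.** The argument is a weighted form of Fajtlowicz's count for independent sets [4]. Let $f$ be an optimal fractional matching, and write $f(\mathcal A)$ for the total weight of a family $\mathcal A$. Among maximum matchings, choose $M$ to maximize $f(M)$. Any $g\in\mathcal P_e$ could replace $e$ in $M$, so $f(g)\le f(e)$.

We claim that
$$f(\mathcal P_e)\le1+(r-2)f(e)\qquad\text{for all }e\in M.\tag{13}$$
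If $\mathcal P_e\cup\{e\}$ is a star, then $f(\mathcal P_e)\le1$. Otherwise (5) gives $f(\mathcal P_e)\le rf(e)$, which implies (13) when $f(e)\le\frac12$. When $f(e)\ge\frac12$, the constraints at the vertices of $e$ give $f(\mathcal P_e)\le r(1-f(e))\le r/2$, which again implies (13).

An edge of $M$ has $r$ vertices in $S$, an edge of some $\mathcal P_e$ has one, and every other edge has at least two. Therefore
$$r\nu\ge\sum_gf(g)\,|g\cap S|\ge2\tau^*+\sum_{e\in M}\big((r-2)f(e)-f(\mathcal P_e)\big)\ge2\tau^*-\nu.$$
This proves the bound. Example (2) shows that the coefficient cannot be less than $r/2$.

**Part 3.** We adapt the threshold rounding used for $r$-partite hypergraphs [6, 2]. Let $h$ be an optimal fractional cover, and put $L=r/2+\sqrt{3r\log r}$. Assign independent uniform values in $[0,1]$ to the elements of $(\mathbb Z/r\mathbb Z)^2$. Let $\xi(v)$ be the value assigned to the residue class of the vertex $v$.

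Each edge occupies $r$ distinct residue classes. This set of classes is determined by the residues of its first vertex and its step, so at most $r^4$ sets occur.

Hoeffding's inequality [5] says that a sum of $r$ independent $[0,1]$-valued variables exceeds its mean by $t$ with probability at most $e^{-2t^2/r}$. So, with probability at least $1-r^{-2}$, every edge $e$ satisfies $\sum_{v\in e}\xi(v)\le L$.

On this event the set $X=\{v:\xi(v)\le Lh(v)\}$ is a cover, because an edge $e$ missing $X$ would satisfy
$$\sum_{v\in e}\xi(v)>L\sum_{v\in e}h(v)\ge L.$$
Since $\mathbb E|X|\le L\tau^*$, we conclude that $\tau\le L\tau^*/(1-r^{-2})$. ∎

## References

1. I. Agol, Bounds on exceptional Dehn filling, *Geom. Topol.* 4 (2000), 431–449.
2. R. Aharoni, R. Holzman and M. Krivelevich, On a theorem of Lovász on covers in $r$-partite hypergraphs, *Combinatorica* 16 (1996), 149–174.
3. R. C. Bose, Mathematical theory of the symmetrical factorial design, *Sankhyā* 8 (1947), 107–166.
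4. S. Fajtlowicz, On the size of independent sets in graphs, *Congr. Numer.* 21 (1978), 269–274.
5. W. Hoeffding, Probability inequalities for sums of bounded random variables, *J. Amer. Statist. Assoc.* 58 (1963), 13–30.
6. L. Lovász, On minimax theorems of combinatorics (in Hungarian), *Mat. Lapok* 26 (1975), 209–264.
7. A. Martinsson, Triangle-free $d$-degenerate graphs have small fractional chromatic number, arXiv:2501.18238.
8. D. Oliveros, C. O'Neill and S. Zerbib, The geometry and combinatorics of discrete line segment hypergraphs, *Discrete Math.* 343 (2020), 111825; arXiv:1807.04826.
9. S. Ramanujan, A proof of Bertrand's postulate, *J. Indian Math. Soc.* 11 (1919), 181–182.
10. E. Szemerédi and W. T. Trotter, Extremal problems in discrete geometry, *Combinatorica* 3 (1983), 381–392.
11. A. Vázquez-Ávila, On transversal numbers of intersecting straight line systems and intersecting segment systems, arXiv:2101.04708.
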